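\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.} --- }

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
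\newcommand{\bN}{\mathbf N}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Speh}{\mathrm{Speh}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Coker}{Coker}

\title[Jacquet modules and monodromy of vanishing cycles]
{Jacquet modules and monodromy of the vanishing cycles\\ of some simple Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boyer's theorems describing each cohomology group of the Lubin--Tate tower and the monodromy filtration of the vanishing cycles of the Harris--Taylor Shimura varieties. A contraction property of one Hecke operator identifies the Jacquet modules of the vanishing cycles with direct images from open Newton strata. Weights then show that an irreducible representation of $GL_d$ determines the degree in which it occurs, so nothing cancels in the alternating sum computed by Harris and Taylor. The non-vanishing of the monodromy comes from a cup product with Kummer classes. That alternating sum is the only automorphic input.

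\smallskip
\noindent\textsc{R\'esum\'e.}
Nous red\'emontrons les th\'eor\`emes de Boyer sur la cohomologie de la tour de Lubin--Tate et sur la monodromie des cycles \'evanescents. Le degr\'e d'une repr\'esentation se lit sur ses modules de Jacquet, et la monodromie est d\'etect\'ee par des classes de Kummer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\para{0.1}
Let $K/\mathbb Q_p$ be finite, let $\ell\neq p$, and let $D_d$ be the central division algebra of invariant $1/d$ over $K$. The Lubin--Tate tower of height $d$ attaches to an irreducible representation $\tau$ of $D_d^\times$ a sequence of representations $\cU_d^b(\tau)$ of $GL_d(K)\times W_K$. Harris and Taylor \cite{HT} computed their alternating sum, and Boyer \cite{B05} determined each of them. Write $\tau=\mathrm{JL}^{-1}(\St_s(\pi))^\vee$, where $d=sg$ and $\pi$ is a cuspidal representation of $GL_g(K)$.

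\medskip\noindent\textbf{Theorem 1} (Boyer). \emph{For $0\le i<s$,
\[
\cU_d^{d-s+i}(\tau)\simeq[\overleftarrow{i},\overrightarrow{s-1-i}]_\pi\otimes\mathrm{rec}(\pi)^\vee\bigl(-\tfrac{d-s+2i}2\bigr),
\]
and $\cU_d^b(\tau)=0$ in all other degrees.}

\para{0.2}
These groups make up the supersingular stalks of the perverse sheaf $\Psi$ of vanishing cycles on a Harris--Taylor Shimura variety. Inertia splits $\Psi$ into summands $\Psi_\pi$. Let $\cP_t$ be the Harris--Taylor perverse sheaf attached to $\St_t(\pi)$, normalized as in \S\ref{s:global}.

\medskip\noindent\textbf{Theorem 2} (Boyer). \emph{The monodromy filtration of $\Psi_\pi$ is its weight filtration shifted by $d-1$, and its $k$-th graded piece is the sum of the $\cP_t\bigl(\frac{t-1-k}2\bigr)$ for $|k|<t\le d/g$ and $t\equiv k-1 \bmod 2$.}

\para{0.3}
Boyer has given several proofs. They first decompose $\Psi$ and the extensions by zero of the Harris--Taylor local systems in a Grothendieck group, using the automorphic description of the cohomology of the strata. They then have to control the differentials of two spectral sequences. In \cite{B05,B10} this is done by computing global cohomology and applying the hard Lefschetz theorem. In \cite{B09} it is done with Fargues' theorem relating duality to the Zelevinsky involution. The simplest proof known to us, \cite{B20}, replaces the second step by an argument with the mirabolic group, and takes the first step from \cite{B09}. In \cite{B05}, the non-vanishing of the monodromy is obtained by solvable base change from Carayol's results on $GL_2$; see also \cite{TY}.

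\para{0.4}
Our proof of Theorem 1 needs neither step. Let $Y$ be a closed Newton stratum stable under a maximal parabolic subgroup, and let $j$ be the inclusion of its open part. We show that the Jacquet module of $\Psi|_Y$ is $Rj_*j^*(\Psi|_Y)$. The reason is that a Hecke operator pushes the tube of $Y$ away from the boundary of $Y$.

If $Y$ has dimension $g$, the $GL_g$-cuspidal part of the supersingular stalk of $R^aj_*$ lies in the two degrees $a=g-1$ and $a=g$. Its weights are $<g$ in the first and $>g$ in the second. A central element of the Levi subgroup acts on $Y$ as a Frobenius, so these weights are exponents of the Jacquet module. By induction on $d$, the exponents of a representation determine its degree. Hence there is no cancellation in the alternating sum.

\para{0.5}
The same formula for $Rj_*$ then gives the stalks of the $\cP_t$ and the weight filtration of $\Psi_\pi$ by counting dimensions. Theorem 2 reduces to the non-vanishing of the monodromy at height $2g$. If it vanished, cup product with Kummer classes would give a non-zero equivariant map $C^\infty(\PP^{2g-1}(K))\otimes\Speh_2(\pi)\to\Speh_2(\pi)$, and there is no such map.

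Like all earlier proofs, ours starts from the alternating sum of \cite{HT}, whose proof is global. Beyond it we use no automorphic representation. We also do not use the hard Lefschetz theorem, the Faltings isomorphism, or Fargues' filtered comparison theorem. We do not revisit the automorphic applications in \cite{B05}.

\para{0.6}
Several ideas are borrowed. Lemma \ref{l:noncusp} is the argument of Boyer \cite{B99}, in the local form given by Strauch \cite{St} and Mieda \cite{Mi}. Lemma \ref{l:two} combines it with the usual consequence of Gabber's purity theorem for links. The contraction in \S\ref{s:jacquet} is an $\ell$-adic use of the $U_p$-dynamics familiar from overconvergent modular forms \cite{Co,Bu}. Related geometry appears in \cite{JL}, for cohomology modulo $p$. That the monodromy is visible in extensions between the cohomology groups is an insight of Dat \cite{Da}. The mirabolic group is used in \cite{B20}, for a different purpose.

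\para{0.7}
\emph{Part I} lists the results we quote and \emph{Part II} states the theorems. In \emph{Part III}, \S\S\ref{s:jacquet}--\ref{s:local} prove Theorem 1 and \S\S\ref{s:ic}--\ref{s:mono} prove Theorem 2. \emph{Part IV} records the monodromy spectral sequence.

\part{Notation and recollections}

\section{Recollections on representations of $GL_n(K)$}\label{s:rep}

Let $\cO$ be the ring of integers of $K$, $\varpi$ a uniformizer and $q=|\cO/\varpi|$. Representations are smooth, with coefficients in $\Ql$, which we identify with $\mathbb C$. Put $G_n=GL_n(K)$, $\nu=|\det|$ and $G_n^0=\ker\nu$. In any $G_n$, $J_m$ denotes the principal congruence subgroup of level $m$, and $P_h=L_hN_h$ denotes the stabilizer of $K^h\subset K^n$.

\subsection*{Parabolic induction}
We write $\times$ for normalized induction. Let $\pi$ be an irreducible cuspidal representation of $G_g$, and put $\pi_k=\pi\nu^{k-(s-1)/2}$ for $0\le k<s$. By \cite[\S2]{Ze}, the irreducible subquotients of $\pi_0\times\dots\times\pi_{s-1}$ correspond to the orientations of the path with vertices $0,\dots,s-1$. The normalized Jacquet module to $G_g^s$ of such a subquotient is the sum of the tensor products of the $\pi_k$, over all orderings compatible with the orientation.

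Put $\Pi_{s,i}=[\overleftarrow{i},\overrightarrow{s-1-i}]_\pi$. Its orderings are
\begin{equation}\label{e:order}
i,\ \text{followed by any shuffle of $(i-1,\dots,0)$ and $(i+1,\dots,s-1)$.}
\end{equation}
Thus $\St_s=\Pi_{s,s-1}$ and $\Speh_s=\Pi_{s,0}$. Listing orderings gives two identities in the Grothendieck group, in which we omit the unramified twists of the factors:
\begin{align}
[\St_t\times\Speh_{s-t}]&=[\Pi_{s,t-1}]+[\Pi_{s,t}]\qquad(0<t<s),\label{e:ind}\\
[(\Pi_{s,i})_{N_{tg}}]&=\sum_{0\le k\le s-t,\ 0\le i-k<t}[\Pi_{t,i-k}\otimes(\St_k\times\Speh_{s-t-k})].\label{e:jac}
\end{align}
In \eqref{e:ind}, $\St_t$ has support $\pi_0,\dots,\pi_{t-1}$. The $k$-th term of \eqref{e:jac} collects the orderings whose first $t$ entries form the interval $[k,k+t-1]$. For $s=2$, the representation $\pi_0\times\pi_1$ is a non-split extension with submodule $\Speh_2$ and quotient $\St_2$.

\subsection*{The Jacquet functor}
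For $0<h<n$, put
\[
\zeta_h=\diag(\varpi^{h-n}1_h,\ \varpi^h1_{n-h})\in SL_n(K).
\]
Let $V$ be an admissible representation of $G_n^0$, let $J=J_m$ with $m\ge1$, and let $\av_J$ denote averaging over $J$. By the Jacquet--Casselman lemma \cite[VI.6.1]{Re}, the map $V^J\to(V_{N_h})^{J\cap L_h}$ is surjective and carries $\av_J\circ\zeta_h^{-1}$ to $\zeta_h^{-1}$. Its kernel is the generalized kernel of $\av_J\circ\zeta_h^{-1}$.

The restriction to $G_n^0$ of an irreducible representation $\Pi$ of $G_n$ is a finite sum of irreducibles, permuted transitively by $L_h$. We say that $\Pi$ \emph{occurs} in $V$ if one of them is a subquotient of $V$. In that case, by transitivity, every irreducible subquotient of $\Pi_{N_h}$ shares an $(L_h\cap G_n^0)$-constituent with $V_{N_h}$. Finally, if $\varpi$ acts by the same scalar on two $G_n$-modules $A$ and $B$, then
\begin{equation}\label{e:cliff}
\Hom_{G_n^0}(A,B)=\bigoplus_\chi\Hom_{G_n}(A,B\otimes\chi),
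\end{equation}
where $\chi$ runs over the characters of the finite cyclic group $G_n/G_n^0\varpi^\ZZ$.

\section{Recollections on the geometric data}

\subsection*{The local model}
Let $\Psi_n^b$ be the direct limit over $m$ of the $b$-th vanishing cycle groups of the deformation space, with Drinfeld level $m$, of the one-dimensional formal $\cO$-module of height $n$ over $\overline{\mathbb F}_q$ \cite[II.2]{HT}. It is a representation of
\[
\cN_n=\{(\gamma,\delta,w)\in G_n\times D_n^\times\times W_K:\ \det(\gamma)^{-1}\,\mathrm{Nrd}(\delta)\,\mathrm{Art}^{-1}(w)\in\cO^\times\}
\]
on which $(\varpi,\varpi,1)$ acts trivially. It is smooth for $\cO_{D_n}^\times$ and admissible for $G_n^0$, and its $J_m$-invariants are the vanishing cycles of level $m$. We put $\cU_n^b(\tau)=\Hom_{\cO_{D_n}^\times}(\tau,\Psi_n^b)$, an admissible representation of $G_n\times W_K$.

\subsection*{The Shimura varieties}
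Let $d\ge2$. Let $(\cX_m)_{m\ge0}$ be the integral models over $\cO$ of a Harris--Taylor Shimura variety of dimension $d-1$, with Drinfeld level $m$ at a place $v$ with completion $K$, and a fixed small level away from $v$. They carry a one-dimensional Barsotti--Tate $\cO$-module $\cG$ of height $d$ and a level structure $\alpha:(\varpi^{-m}\cO/\cO)^d\to\cG[\varpi^m]$.

Let $X_m$ be the geometric special fibre. Its subschemes are given the reduced structure, and its points are closed points. The \emph{height} of a point is the height of the connected part of $\cG$. Let $X_m^{=n}$ be the locus of height $n$. For $1\le n\le d$ it is non-empty and smooth of dimension $d-n$. For $m\ge1$, let $Y_{h,m}\subset X_m$ be the locus where $\alpha$ kills the first $h$ basis vectors, and put $Y_{h,m}^\circ=Y_{h,m}\cap X_m^{=h}$. In particular $Y_{0,m}=X_m$. We use the following facts from \cite[III.4, IV.1]{HT} and \cite[\S4]{Dr}.

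\smallskip
\textbf{(G1)} The $\cX_m$ are regular, and projective and flat over $\cO$. The map $\cX_m\to\cX_0$ is finite and flat, and on generic fibres it is a $GL_d(\cO/\varpi^m)$-torsor.

\textbf{(G2)} The group $G_d$ acts on the tower on the right, by finite maps. If $\gamma^{-1}$ has entries in $\cO$, there is an isogeny $f:\cG_y\to\cG_{y\gamma}$ with $\alpha_{y\gamma}=f\circ\alpha_y\circ\gamma$, whose kernel is the divisor $\sum_{a\in\gamma\cO^d/\cO^d}[\alpha_y(a)]$.

\textbf{(G3)} For $h\ge1$, $Y_{h,m}$ is smooth and the open immersion $j:Y^\circ_{h,m}\to Y_{h,m}$ is affine. The stratum $X_m^{=h}$ is the disjoint union of the translates of $Y_{h,m}^\circ$, indexed by the kernel of $\alpha$, which is a free summand of rank $h$. The tower $Y_h=(Y_{h,m})_m$ has stabilizer $P_h$, and $G_h^0\ltimes N_h$ acts trivially on it. Up to a universal homeomorphism, $Y^\circ_{h,m}\to X_0^{=h}$ is a $GL_{d-h}(\cO/\varpi^m)$-torsor.

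\textbf{(G4)} On $Y_h$, the kernel in (G2) for $\gamma=\diag(\varpi^{-1}1_h,1_{d-h})$ is $q^h[0]$. Accordingly, this element acts on $Y_{h,m}$ as the $q^h$-Frobenius, up to a central element of the adelic group. Central elements act with finite order at each level.

\section{Recollections of cohomological properties}

For $\pi$ cuspidal, put $\tau_s=\mathrm{JL}^{-1}(\St_s)^\vee$ and $\sigma=\mathrm{rec}(\pi)^\vee$. Every irreducible representation of $D_n^\times$ is a $\tau_s$ with $n=sg$. We write $R\Psi$ for the nearby cycles of $\Ql$ on $X_m$, and $\Psi=R\Psi[d-1]$.

\smallskip
\textbf{(C1)} \cite[Theorem VII.1.5]{HT}. For $n=sg$, in the Grothendieck group of admissible representations of $G_n\times W_K$,
\[
\sum_b(-1)^b[\cU_n^b(\tau_s)]=\sum_{i=0}^{s-1}(-1)^{n-s+i}\bigl[\Pi_{s,i}\otimes\sigma(-\tfrac{n-s+2i}2)\bigr].
\]

\textbf{(C2)} \cite[IV.1--IV.2]{HT}. The Igusa varieties of the second kind form an $\cO_{D_n}^\times$-torsor $\Ig_n$ on $X_0^{=n}$. Let $\cF_\rho$ be the local system it attaches to a representation $\rho$ of $\cO_{D_n}^\times$, pulled back to any level. Compatibly with $m$,
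\[
R^b\Psi|_{Y_{n,m}^\circ}\simeq\Ig_n\times^{\cO_{D_n}^\times}(\Psi_n^b)^{J_m}=\bigoplus_{\rho\ \mathrm{irreducible}}\cF_\rho\otimes\Hom(\rho,\Psi_n^b)^{J_m}.
\]
Let $(\gamma,w)\in P_n\times W_K$, let $\gamma_1$ be the upper left block of $\gamma$, and choose $\delta$ with $(\gamma_1,\delta,w)\in\cN_n$. Then $(\gamma,w)$ acts by $(\gamma_1,\delta,w)$ on $\Psi_n^b$ and by a map of torsors, equivariant up to conjugation by $\delta$. In particular $N_n$ acts trivially, and $G_n^0$ acts through $\Psi_n^b$ alone.

\textbf{(C3)} Let $\cX$ be proper over $\cO$, let $S$ be a subscheme of its geometric special fibre, and let $\tube S$ be its tube in the Berkovich space of the geometric generic fibre. Then $H^*(S,R\Psi\Fl)\simeq H^*(\tube S,\Fl)$, functorially in $(\cX,S)$ \cite[\S3]{Be2}. A compact strictly analytic domain in a smooth variety has finite $\Fl$-cohomology \cite[\S5]{Be1}.

\textbf{(C4)} The complex $\Psi$ is perverse, and its Verdier dual is $\Psi(d-1)$, compatibly with the Galois action \cite[\S4]{Il}. From \cite[4.1.3, 5.1.14, \S5.3]{BBD} we use the following. For an affine open immersion, $j_!$ and $Rj_*$ are $t$-exact. Intermediate extension preserves purity. The functors $f^*$ preserve upper bounds on weights, and $f^!$ and $Rf_*$ preserve lower bounds. A mixed perverse sheaf has a functorial weight filtration $W$, with geometrically semisimple graded pieces.

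\part{Statements}

\section{The local theorems}

\begin{theo}\label{t:local}
Let $d=sg$ and let $\pi$ be an irreducible cuspidal representation of $G_g$. Then $\cU_d^{d-s+i}(\tau_s)\simeq\Pi_{s,i}\otimes\sigma(-\frac{d-s+2i}2)$ for $0\le i<s$, and $\cU_d^b(\tau_s)=0$ for all other $b$.
\end{theo}

This follows from (C1) and the next theorem, whose proof does not use (C1). If a representation $\Pi$ of $G_n$ has central character $\omega$, define $\epsilon(\Pi)\in\mathbb R$ by $|\omega(\varpi)|=q^{-n\epsilon(\Pi)}$.

\begin{theo}\label{t:degree}
Let $\Pi$ be an irreducible representation of $G_d$ occurring in $\Psi_d^b$. Let $\pi'_1\otimes\dots\otimes\pi'_r$ be a cuspidal subquotient of a normalized Jacquet module of $\Pi$, for a standard parabolic subgroup. Then
\[
b=d-1-\#\{\,2\le k\le r:\ \epsilon(\pi'_k)>\epsilon(\pi'_1\times\dots\times\pi'_{k-1})\,\}.
\]
In particular, $\Pi$ occurs in only one degree.
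\end{theo}

\section{The global theorem}\label{s:global}

By Grothendieck's monodromy theorem, the inertia group $I_K$ acts on $\Psi$ as the product of an action with finite image and of $\exp(t_\ell\bN)$, where $\bN:\Psi\to\Psi(-1)$ is nilpotent. Let $\Psi_\pi$ be the summand on which the first action involves only constituents of $\sigma|_{I_K}$. It depends only on the inertial class of $\pi$, so we take $\pi$ with central character of finite order. For $1\le t\le d/g$, put
\[
\cL_t=R^{tg-1}\Psi_\pi|_{X_m^{=tg}},\qquad\cP_t=\text{the intermediate extension of }\cL_t[d-tg].
\]

\begin{theo}\label{t:global}
The monodromy filtration of $\Psi_\pi$ is $(W_{d-1+k})_k$. Compatibly with $W_K$ and with all Hecke correspondences,
\[
\gr_k\Psi_\pi\simeq\bigoplus_{\substack{|k|<t\le d/g\\ t\equiv k-1\bmod2}}\cP_t\bigl(\tfrac{t-1-k}2\bigr).
\]
\end{theo}

To compare notations, let $e_\pi$ be the number of unramified characters $\chi$ with $\pi\otimes\chi\simeq\pi$. By Theorem \ref{t:local} and (C2), $\cL_t$ is attached to one of the $e_\pi$ conjugate summands of the $\cN_{tg}$-module $\St_t\otimes\tau_t\otimes\sigma(-\frac{tg+t-2}2)$. In \cite{B05} the sum of these conjugates is written as a multiple, so that $e_\pi\cP_t=\cP(g,t,\pi)(-\frac{tg+t-2}2)$. Theorem \ref{t:global} then becomes Boyer's formula $e_\pi\gr_{k,\pi}=\bigoplus_t\cP(g,t,\pi)(-\frac{tg+k-1}2)$.

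\part{Proof of the theorems}

\section{Jacquet modules as direct images}\label{s:jacquet}

Fix $1\le h<d$ and $m\ge1$. Write $J=J_m$ and $Y=Y_{h,m}$, and let $j:Y^\circ\to Y$ be the open stratum.

\begin{prop}\label{p:key}
Let $h<n\le d$ and $y\in Y_{n,m}^\circ$. The adjunction map
\[
(\Psi_n^b)^J=(R^b\Psi)_y\longrightarrow\cH^b\bigl(Rj_*j^*(R\Psi|_Y)\bigr)_y
\]
is surjective, and it identifies the target with $\bigl((\Psi_n^b)_{N_h}\bigr)^{J\cap L_h}$.
\end{prop}

\subsection*{The Hecke operator}
Put $\theta=\diag(1_h,\varpi^{-1}1_{d-h})$. By (G4), $\theta^{-1}$ induces an endomorphism $\phi$ of $Y$, some power of which is a Frobenius. So $\phi$ is a universal homeomorphism, and every point is periodic.

Put $J'=J\cap\theta J\theta^{-1}$. This group contains $J_{m+1}$, is normal in $J$, and satisfies $J=(J\cap N_h)J'$. The transition map and $\theta$ induce finite maps
\[
c_1,c_2:\ \cX_{m+1}/J'\longrightarrow\cX_m .
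\]
The fibres of $c_1$ are the orbits of $J\cap N_h$, and this group acts trivially on $Y_{h,m+1}$. Hence $Y'=c_1^{-1}(Y)$ is the image of $Y_{h,m+1}$, and $c_1:Y'\to Y$ is a universal homeomorphism. Moreover $c_2(Y')=Y$, and $c_1=\phi c_2$ on $Y'$.

Let $U$ be pullback by $c_2$, followed by averaging over the $p$-group $J/J'$. Let $\Lambda$ be $\Fl$, $\ZZ_\ell$ or $\Ql$, and put $\cA=R\Psi\Lambda|_Y$. Then $U$ defines a morphism
\[
u:\ \phi_*\cA=c_{1*}c_2^*\cA\longrightarrow\cA .
\]
It acts on the triangle $\cC\to\cA\to Rj_*j^*\cA$, where $\cC$ is the local cohomology complex along $Y\setminus Y^\circ$. For $r$ sufficiently divisible, the iterate $u^r$ acts on the stalks and costalks at a given point. For a point $y$ of the generic fibre we write $U(y)=c_2c_1^{-1}(y)$.

\subsection*{Contraction}
Let $\xi$ be a torsion point of $\cG$ over a complete valuation ring of rank one. Put $|\xi|=1$ if the reduction of $\xi$ is non-zero. Otherwise let $|\xi|$ be the absolute value of its coordinate in the formal group. This function is ultrametric. By Lubin's description of isogenies \cite{Lu}, an isogeny $f$ satisfies
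\begin{equation}\label{e:lubin}
|f(\xi)|=\prod_{\xi'\in\ker f}|\xi-\xi'| .
\end{equation}
Write $(\varpi^{-m}\cO/\cO)^d=A\oplus B$, with $A$ spanned by the first $h$ basis vectors and $B$ by the others. For $\eta\in p^{\mathbb Q}$ with $\eta<1$, put
\[
\Omega_\eta=\{y:\ |\alpha_y(a)|\le\eta\text{ for all }a\in A\}.
\]
These are compact strictly analytic domains, and their interiors cover $\tube Y$.

\begin{lemm}\label{l:contract}
We have $U(\Omega_\eta)\subset\Omega_\eta$. If $C\subset\tube{Y\setminus Y^\circ}$ is compact, then $U^r(\Omega_\eta)\cap C=\emptyset$ for large $r$.
\end{lemm}

\begin{proof}
Let $y\in\Omega_\eta$ and $y'\in U(y)$. By (G2) there is an isogeny $f:\cG_y\to\cG_{y'}$ with kernel $\alpha_y(B[\varpi])$, such that $f\alpha_y(a)=\alpha_{y'}(a)$ for $a\in A$. By \eqref{e:lubin}, $y'\in\Omega_\eta$.

The isogeny $f'$ with $f'f=\varpi$ has kernel $\alpha_{y'}(A[\varpi])$, and $f'\alpha_{y'}(b)=\alpha_y(b)$ for $b\in B$. Keeping two factors of \eqref{e:lubin} gives
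\[
|\alpha_y(b)|\le|\alpha_{y'}(b)|\cdot\max(|\alpha_{y'}(b)|,\eta).
\]
Thus $|\alpha_{y'}(b)|\ge\min(|\alpha_y(b)|/\eta,\ |\alpha_y(b)|^{1/2})$. For $0\ne b\in B[\varpi]$ we always have $|\alpha_y(b)|\ge|\varpi|$, since $[\varpi](T)\equiv\varpi T\bmod T^2$. So the continuous function $\min_{0\ne b\in B[\varpi]}|\alpha(b)|$ tends to $1$ uniformly on $U^r(\Omega_\eta)$. It is $<1$ on $\tube{Y\setminus Y^\circ}$, hence bounded away from $1$ on $C$.
\end{proof}

\begin{lemm}\label{l:nilp}
For $\Lambda=\Fl$, the operator $u$ is nilpotent on the stalks of $\cC$.
\end{lemm}

\begin{proof}
Let $Z\subset Y\setminus Y^\circ$ be a $\phi$-orbit. The operator $U$ acts on the exact sequence
\[
\dots\to H_c^i(\Omega_\eta\cap\tube Z)\to H^i(\Omega_\eta)\to H^i(\Omega_\eta\setminus\tube Z)\to\cdots .
\]
Its terms are finite by (C3), because $\Omega_\eta\setminus\tube Z$ is also a compact strictly analytic domain. A class in the first group is supported on a compact set $C\subset\tube Z$. Its image under $U^r$ is supported on $\{y\in\Omega_\eta:U^r(y)\cap C\ne\emptyset\}$, which is empty for large $r$. So the restriction map is bijective on the summands where $U$ is invertible.

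The groups being finite, we may pass to the inverse limit over $\eta$. By (C3), the same conclusion holds for $H^i(Y,\cA)\to H^i(Y\setminus Z,\cA)$. Hence $U$ is nilpotent on $H_Z^*(Y,\cA)$. This says that $u$ is nilpotent on every costalk of $\cC$.

Now stratify $Y\setminus Y^\circ$ by smooth connected strata $i_S:S\to Y$ such that the sheaves $\cH^a(i_S^!\cC)$ are lisse. Some power of $\phi$ preserves each $S$ and fixes a point of it. By purity, the costalk of $\cC$ at this point is a shift and twist of the stalk of $i_S^!\cC$. So $u$ is nilpotent on the lisse sheaves $\cH^a(i_S^!\cC)$. Since $\cC$ is functorially an iterated extension of the $Ri_{S*}i_S^!\cC$, the lemma follows.
\end{proof}

The next lemma lets us pass to characteristic zero.

\begin{lemm}\label{l:unit}
The eigenvalues of $\zeta_h$ on $(\Psi_n^b)_{N_h}$ are $\ell$-adic units, for all $0<h<n$.
\end{lemm}

\begin{proof}
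For a representation of $G_a$ with central character $\omega$, call $v_\ell(\omega(\varpi))/a$ its slope. Let $\Pi$ occur in $\Psi_n^b$. On a constituent $\Pi_1\otimes\Pi_2$ of $\Pi_{N_h}$, the element $\zeta_h^{-1}$ acts by a scalar of valuation $h(n-h)(\mathrm{slope}\,\Pi_1-\mathrm{slope}\,\Pi_2)$. This number is $\ge0$, because the operators $\av_{J_m}\circ\zeta_h^{-1}$ are defined on $\ZZ_\ell$-cohomology.

Suppose that the cuspidal support of $\Pi$ contains several slopes. Cuspidal representations of different slopes lie on different lines $\pi\nu^\ZZ$. By \cite[\S8]{Ze}, we can then write $\Pi\simeq\Pi_1\times\Pi_2$, where $\Pi_1$ collects the cuspidal representations of least slope. By Frobenius reciprocity this contradicts the inequality above. So there is only one slope, and all the valuations are zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Take $\Lambda=\Ql$ and $r$ sufficiently divisible. We examine the eigenvalues of $u^r$ in the long exact sequence
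\[
\dots\to\cH^b(\cC)_y\to(\Psi_n^b)^J\to\cH^b(Rj_*j^*\cA)_y\to\cH^{b+1}(\cC)_y\to\cdots .
\]
On $\cH^*(\cC)_y$ they are non-units, by Lemma \ref{l:nilp} and reduction of the $\ZZ_\ell$-complex modulo $\ell$.

On $R^b\Psi|_{Y^\circ}$, by (C2), $u$ is given by a map of torsors alone, so it maps a lattice isomorphically to itself. Hence the eigenvalues on $\cH^*(Rj_*j^*\cA)_y$ are units.

On $(\Psi_n^b)^J$, again by (C2), $u^r$ is the action of an element $(\theta_1^r,\delta,1)\in\cN_n$ followed by averaging. Here $\theta_1\in G_n$ is the upper left block of $\theta$, and $\theta_1^n=\varpi^{h-n}\zeta_h^{-1}$. Since $D_n^\times/\varpi^\ZZ$ is compact, after enlarging $r$ we get $u^r=(\av_J\circ\zeta_h^{-1})^{r/n}$. By Lemma \ref{l:unit}, its eigenvalues are zero or units.

So the middle map is surjective, and its kernel is the generalized kernel of $\av_J\circ\zeta_h^{-1}$. The Jacquet--Casselman lemma concludes the proof.
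\end{proof}

\section{Proof of the local theorems}\label{s:local}

Fix a point $x$ of height $d$. By (G3) it has one preimage at each level and is fixed by $G_d^0$. Let $0\le h<d$ and $g=d-h$. We consider $G_g^0$-equivariant systems $\cK=(\cK_m)$ of perverse sheaves on the tower $Y_h$, such that $\cK_m$ is the $J_m$-invariant part of the direct image of $\cK_{m'}$ for $m'\ge m$. Put
\[
\Lk^i(\cK)=\varinjlim_mH^i\bigl((Y_{h,m})_{(x)}\setminus\{x\},\cK_m\bigr),
\]
where $(x)$ denotes strict localization. Taking direct limits of stalks and costalks too, we have an exact sequence
\begin{equation}\label{e:link}
\dots\to H^i(x^!\cK)\to H^i(x^*\cK)\to\Lk^i(\cK)\to H^{i+1}(x^!\cK)\to\cdots .
\end{equation}

\begin{lemm}\label{l:noncusp}
If $\cK$ is supported in heights $>h$, then $\Lk^i(\cK)$ has no cuspidal subquotient.
\end{lemm}

\begin{proof}
Filtering by height, we may replace $\cK$ by the extension by zero of its restriction to height $n$, where $h<n<d$. By (G3), the resulting admissible representation is $\Ind_P^{G_g^0}E$, where $P=P_{n-h}\cap G_g^0$ and $E$ is a smooth $P$-module. Then $E$ is admissible too.

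Let $z=\zeta_{n-h}\in G_g^0$ and $H=J_m\cap P$. The groups $z^rHz^{-r}$ increase with $r$, and their spaces of invariants in $E$ have the same finite dimension. So these spaces coincide, and $N_{n-h}$ acts trivially on $E^H$. Thus $\Ind_P^{G_g^0}E$ is parabolically induced from a proper Levi subgroup.
\end{proof}

Now let $h\ge1$, and write $\zeta=\zeta_h\in G_d^0$ and $Q=q^{hd}$. Since $\zeta=\varpi^{h-d}\theta^{-d}$, (G4) shows that $\zeta^r$ acts on $Y_{h,m}$ as the $Q^r$-Frobenius, for $r$ sufficiently divisible. In (C2), take $\delta=\varpi^{h-d}$. Then $\zeta$ acts trivially on $\Psi_h^b$, and it acts on each $\cF_\rho$ by a map of torsors. So $\zeta^r$ makes $\cF_\rho$ a sheaf over $\mathbb F_{Q^r}$ with finite monodromy, which is pure of weight $0$. The space
\[
B^a(\rho)=\varinjlim_m(R^aj_*\cF_\rho)_x
\]
is a representation of $G_g^0\times\zeta^\ZZ$.

\begin{lemm}\label{l:two}
Suppose that $B^a(\rho)$ has an irreducible subquotient which is cuspidal for $G_g^0$, and on which $\zeta$ acts by $\lambda$. Then either $a=g-1$ and $|\lambda|<Q^{g/2}$, or $a=g$ and $|\lambda|>Q^{g/2}$.
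\end{lemm}

\begin{proof}
Put $\cF=\cF_\rho[g]$, so that $B^a(\rho)=\Lk^{a-g}(Rj_*\cF)$. The kernels and cokernels of the maps of perverse sheaves $j_!\cF\to j_{!*}\cF\to Rj_*\cF$ are supported in heights $>h$. By Lemma \ref{l:noncusp}, the subquotient appears in $\Lk^{a-g}$ of all three.

By perversity and \eqref{e:link}, $\Lk^i(Rj_*\cF)=H^i(x^*Rj_*\cF)$ vanishes for $i>0$, and $\Lk^i(j_!\cF)=H^{i+1}(x^!j_!\cF)$ vanishes for $i<-1$. So $a\in\{g-1,g\}$.

The complex $j_{!*}\cF$ is pure of weight $g$. Its stalk at $x$ lies in degrees $<0$ and its costalk in degrees $>0$. Therefore $\Lk^{-1}(j_{!*}\cF)=H^{-1}(x^*j_{!*}\cF)$ has weights $\le g-1$, and $\Lk^0(j_{!*}\cF)=H^1(x^!j_{!*}\cF)$ has weights $\ge g+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:degree}]
We argue by induction on $d$. For $d=1$ there is only $H^0$.

Suppose first that $\Pi$ is cuspidal. Apply Lemma \ref{l:noncusp} with $h=0$ and $\cK=\Psi$. By \eqref{e:link}, $\Pi$ occurs in $H^{b-d+1}$ of both $x^*\Psi$ and $x^!\Psi$. By perversity, $b=d-1$.

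Otherwise, let $\pi'_r$ be a representation of $G_g$, and put $h=d-g$. By transitivity of Jacquet functors, $\Pi_{N_h}$ has an irreducible subquotient $\delta_{P_h}^{1/2}(\Pi'\otimes\pi'_r)$ such that $\pi'_1\otimes\dots\otimes\pi'_{r-1}$ appears in a normalized Jacquet module of $\Pi'$. Since $\delta_{P_h}(\zeta)=Q^g$, the scalar $\lambda$ by which $\zeta$ acts on this subquotient satisfies
\[
|\lambda|=Q^{g/2}\,q^{gh(\epsilon(\Pi')-\epsilon(\pi'_r))}.
\]
Proposition \ref{p:key} at $x$ and (C2) give, in the limit over $m$, a spectral sequence
\[
E_2^{a,b'}=\bigoplus_\rho B^a(\rho)\otimes\Hom(\rho,\Psi_h^{b'})\ \Longrightarrow\ (\Psi_d^{a+b'})_{N_h}.
\]
It is equivariant for $G_g^0\times\zeta^\ZZ$, acting on the first factor, and for $G_h^0$, acting on the second. So we can write $b=a+b'$, where $\Pi'$ occurs in $\Psi_h^{b'}$ and the pair $(a,\lambda)$ is as in Lemma \ref{l:two}. That lemma gives $a=g-1$ if $\epsilon(\pi'_r)>\epsilon(\Pi')$, and $a=g$ otherwise. The formula for $b$ now follows from the formula for $b'$.
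\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
By Theorem \ref{t:degree}, the $\cU_d^b(\tau_s)$ for different $b$ have no irreducible subquotient in common. So their subquotients are exactly the $s$ terms of (C1), each with multiplicity one. Apply Theorem \ref{t:degree} to $\Pi_{s,i}$, with the ordering $(i,i-1,\dots,0,i+1,\dots,s-1)$ from \eqref{e:order}. Exactly $s-1-i$ entries exceed the mean of their predecessors. Hence $\Pi_{s,i}$ occurs in degree $d-s+i$.
\end{proof}

\section{Cohomology sheaves of the intermediate extensions}\label{s:ic}

Fix $\pi$ as in \S\ref{s:global}, so that $\sigma$ and the $\tau_t$ have finite image. Take $J=J_m$ small enough that $\St_t^J\ne0$ for all $t\le d/g$. The statements at lower levels follow by taking invariants. Let $\cF_t=\cF_{\tau_t}$, and let $f_t$ be its rank.

The restriction of $\tau_t$ to $\cO_{D_{tg}}^\times$ is a sum of $e_\pi$ distinct irreducibles. The elements $(1,\delta,w)$ of $\cN_{tg}$ permute them transitively and commute with $G_{tg}^0$. So their multiplicity spaces in $\Psi^b_{tg}$ are isomorphic $G^0_{tg}$-modules. With $c=g/e_\pi$, Theorem \ref{t:local} and (C2) therefore give
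\begin{equation}\label{e:strata}
R^{t(g-1)+i}\Psi_\pi|_{Y^\circ_{tg,m}}\simeq(\cF_t\otimes\Pi_{t,i}^J)^{\oplus c},\quad\text{pure of weight }t(g-1)+2i\qquad(0\le i<t),
\end{equation}
compatibly with $G_{tg}^0$ in the limit. The other cohomology sheaves vanish on this stratum, and $\Psi_\pi$ vanishes at heights not divisible by $g$. In particular $\Psi_\pi$ is mixed.

We give $\cF_t$ a structure of weight $0$ over a finite field. After a finite extension of that field, a pure local system which is geometrically a multiple of $\cF_t$ is a sum of constituents of $\cF_t$ tensored with pure constant sheaves. So statements about the weights of extensions of $\cF_t$ apply, with a shift, to any such local system. Put
\[
\beta(k,k')=\dim(\St_k\times\Speh_{k'})^J .
\]
This is $\beta(k,0)\beta(0,k')$ times the number of free summands of rank $kg$ in $(\cO/\varpi^m)^{(k+k')g}$.

\begin{lemm}\label{l:jstar}
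Let $j:Y_{tg,m}^\circ\to Y_{tg,m}$. The complex $Rj_*\cF_t$ vanishes at heights not divisible by $g$. At height $(t+a)g$ its only cohomology sheaves are
\[
R^{a(g-1)+k}j_*\cF_t\simeq\cF_{t+a}^{\oplus\beta(k,a-k)},\quad\text{pure of weight }a(g-1)+2k\qquad(0\le k\le a).
\]
\end{lemm}

\begin{proof}
By translation it suffices to work on $Y^\circ_{n,m}$, for $n>tg$. Consider the spectral sequence
\[
E_2^{e,b}=R^ej_*j^*R^b\Psi_\pi\ \Longrightarrow\ \cH^{e+b}(Rj_*j^*R\Psi_\pi).
\]
On stalks, and in the limit over $m$, its row $b=t(g-1)+i$ is a sum of constituents of $\Pi_{t,i}|_{G_{tg}^0}$. By Theorem \ref{t:degree}, different rows have no constituent in common. So the sequence degenerates, and the row $b=tg-1$ is the $\St_t$-part of the abutment.

By Proposition \ref{p:key}, the abutment is zero unless $n=sg$. In that case, in degree $s(g-1)+i$, it is obtained from \eqref{e:strata} by replacing $\Pi_{s,i}$ with $(\Pi_{s,i})_{N_{tg}}$. By \eqref{e:jac}, the $\St_t$-part of this Jacquet module is $\St_t\otimes(\St_k\times\Speh_{s-t-k})$ if $k=i-t+1\ge0$, and zero otherwise. It remains to cancel the multiplicity $c\dim\St_t^J$, and to subtract the degree $tg-1$ and the weight $tg+t-2$ of $\cL_t$.
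\end{proof}

Consider the complexes whose cohomology sheaves vanish at heights not divisible by $g$, and are lisse at each height $sg$, with constituents among those of $\cF_s$. By the lemma, this category is stable under direct image from strata. So the perverse $t$-structure can be glued inside it \cite[1.4]{BBD}. Every simple constituent of a perverse object of this category is therefore the intermediate extension of a constituent of some $\cF_s$ on a component of $X_m^{=sg}$. We say that it has \emph{height $sg$}. This applies to $\Psi_\pi$ and to
\[
\cQ_t=Rj_*\cF_t[d-tg]\ \supset\ \IC_t=j_{!*}\cF_t[d-tg].
\]
For a point $y$ of height $n$, we index stalks by $H^i(\cK)_y=\cH^{i-(d-n)}(\cK)_y$. Constituents of height $n$ then contribute in degree $0$, and constituents of smaller height in negative degrees. A perverse sheaf $\cK$ of weight $w$ is \emph{pointwise pure} if each $\cH^i(\cK)_y$ is pure of weight $w+i$.

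\begin{prop}\label{p:ic}
Let $s=t+a$, and let $y\in Y_{tg,m}$ have height $sg$.
\begin{itemize}
\item[(i)] The stalk $H^*(\IC_t)_y$ is concentrated in degree $-a$, where it maps isomorphically to $H^{-a}(\cQ_t)_y$. In particular it has dimension $f_s\beta(0,a)$, and $\IC_t$ is pointwise pure.
\item[(ii)] The constituents of $\cQ_t$ of height $sg$ have weight $d-tg+a$. Their sum is the intermediate extension of $\cF_s^{\oplus\beta(a,0)}$ from $Y_{tg,m}\cap X_m^{=sg}$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $a$, for all $t$ at once. The case $a=0$ is trivial. Define the \emph{excess} of a Frobenius eigenvalue of weight $w$ on $\cH^i$ to be $w-i-(d-tg)$. By Lemma \ref{l:jstar}, $H^{k-a}(\cQ_t)_y$ has excess $k$ and dimension $f_s\beta(k,a-k)$ for $0\le k\le a$, and the other degrees vanish.

The lowest step of the weight filtration of $\cQ_t$ is $\IC_t$. The spectral sequence of this filtration at $y$ has three kinds of initial terms:
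\begin{enumerate}
\item the stalk of $\IC_t$, in negative degrees and of excess $\le0$;
\item for $0<k<a$, the stalk of the constituents of height $(t+k)g$, which by induction lies in degree $k-a$, has excess $k$, and has dimension $f_s\beta(k,a-k)$;
\item the stalks of the constituents of height $sg$, in degree $0$.
\end{enumerate}
For $0<k<a$, only the $k$-th term of (2) can contribute to $H^{k-a}(\cQ_t)_y$, and the two have the same dimension. So no non-zero differential enters or leaves the terms (2). None leaves (1), which is the lowest step, or (3), which is in the top degree. The sequence therefore degenerates. Hence (1) equals $H^{-a}(\cQ_t)_y$ and (3) equals $H^0(\cQ_t)_y$. The second identification is the stalk of an edge map of local systems, so Lemma \ref{l:jstar} gives (ii).
\end{proof}

We sum (i) over the translates of $Y_{tg,m}$ that pass through a point $y$ of height $sg$. This shows that $\cP_t$, which has weight $d+t-2$, is pointwise pure, and that
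\begin{equation}\label{e:stalkP}
H^*(\cP_t)_y\text{ lies in degree }t-s\text{ and has dimension }cf_s\,\beta(t,s-t).
\end{equation}

\section{Purity of the monodromy filtration}\label{s:mono}

For $i\in\frac12\ZZ$, let $A_{s,i}$ be the sum of the constituents of height $sg$ in $\gr^W_{d-s+2i}\Psi_\pi$. It is a canonical direct summand, and $\bN$ maps it to $A_{s,i-1}(-1)$. We prove the following by induction on $s$, for all $\pi$ at once.

\smallskip
\noindent$(\mathrm H_s)$\quad\emph{$A_{s,i}=0$ unless $i\in\{0,\dots,s-1\}$; there is a canonical isomorphism $A_{s,s-1}\simeq\cP_s$; and $\bN:A_{s,i}\to A_{s,i-1}(-1)$ is an isomorphism for $1\le i\le s-1$.}

\smallskip
These statements imply Theorem \ref{t:global}. Indeed, they show that $\bN^k$ is an isomorphism from $\gr^W_{d-1+k}$ to $\gr^W_{d-1-k}(-k)$, which characterizes the monodromy filtration. They also give $A_{s,i}\simeq\cP_s(s-1-i)$ in graded degree $k=2i+1-s$. All the maps are canonical, hence equivariant.

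\subsection*{The inductive step}
Assume $(\mathrm H_t)$ for $t<s$, and let $y$ have height $sg$. By \eqref{e:stalkP}, for $t\le s$ the stalk $C_i^t$ of $A_{t,i}$ at $y$ lies in degree $t-s$ and is pure of weight $s(g-1)+2i$. For $t<s$ it vanishes unless $i\in\{0,\dots,t-1\}$. So the spectral sequence of the weight filtration splits, according to weights, into complexes $C_i^\bullet$. The cohomology of $C_i^\bullet$ is the part of weight $s(g-1)+2i$ in the stalk of $\Psi_\pi$, which is given by \eqref{e:strata}.

If $i\notin\{0,\dots,s-2\}$, the only term of $C_i^\bullet$ is $C_i^s$. It follows that $A_{s,i}=0$ unless $i=s-1$, and that the edge map identifies $\cL_s[d-sg]$ with $A_{s,s-1}$ on $X_m^{=sg}$. For $i\in\{0,\dots,s-2\}$ we get an exact sequence
\begin{equation}\label{e:row}
0\to(R^{s(g-1)+i}\Psi_\pi)_y\to C_i^{i+1}\to\dots\to C_i^{s-1}\to C_i^s\to0 .
\end{equation}
By \eqref{e:ind} and \eqref{e:stalkP} the dimensions telescope, and $\dim C_i^s=cf_s\dim\St_s^J$. So the spaces $C_0^s,\dots,C_{s-1}^s$ have the same dimension.

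For $1\le i\le s-2$, the map of complexes $\bN:C_i^\bullet\to C_{i-1}^\bullet(-1)$ is bijective on the terms $t=s-1$, by $(\mathrm H_{s-1})$. By \eqref{e:row} it is surjective on the terms $t=s$, hence bijective. So $\bN$ is an isomorphism on $A_{s,i}$ for these $i$.

By (C4), the remaining map, for $i=s-1$, is up to sign the Verdier dual of the map for $i=1$ and $\pi^\vee$. If $s\ge3$, we have just treated the latter. For $s=1$ there is no map to consider. It remains to show that $\bN:C_1^2\to C_0^2(-1)$ is surjective when $s=2$.

\subsection*{The case $s=2$}
From now on $n=2g$, $G=G_n$, $G^0=G_n^0$, $\PP=\PP^{n-1}(K)$ and $V=\Speh_2$. We omit Tate twists.

\begin{lemm}\label{l:mira}
$\Hom_{G^0}(C^\infty(\PP)\otimes V,V)=0$.
\end{lemm}

\begin{proof}
Suppose not. By \eqref{e:cliff} and Frobenius reciprocity, there is a non-zero bilinear form on $V\times V^\vee$ which transforms under $P_1$ by $\delta_{P_1}$ times an unramified character of finite order. The automorphism $\gamma\mapsto{}^t\gamma^{-1}$ exchanges $V$ and $V^\vee$. Applying it and conjugating, we get such a form which transforms under the standard mirabolic subgroup by a non-unitary unramified character $\chi\circ\det$.

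By \cite[Theorem 3.5]{Ze}, $V$ has only one non-zero derivative of positive order, namely $V^{(g)}=\pi\nu^{-1/2}$. So its restriction to the mirabolic subgroup is $(\Phi^+)^{g-1}\Psi^+(V^{(g)})$, in the notation of \cite[\S3]{BZ}, and likewise for $V^\vee$. The functors $\Phi^+$ and $\Psi^+$ commute with twists. By \cite[Proposition 3.7]{BZ}, they preserve the spaces of invariant bilinear forms, normalized by the modulus characters. Thus a $\chi$-equivariant form gives a pairing between $V^{(g)}$ and $(V^\vee)^{(g)}$, equivariant under $G_g$ for $\chi$ times a fixed character.

Central characters now determine $|\chi|$. The canonical pairing has $\chi=1$, so $\chi$ must be unitary. This is a contradiction.
\end{proof}

Fix a point $y$ of the tower $Y_n^\circ$. It is fixed by $G^0$. All stalks below are direct limits over $m$. It suffices to prove surjectivity in the limit, since we can then take $J$-invariants. Put
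\[
S=H^{-1}(\Psi_\pi)_y,\qquad M=H^{-1}(\cP_1)_y .
\]
By \eqref{e:row}, $S\subset M$ and $M/S=C_0^2$. Let $M'\subset M$ be the preimage of $\bN(C_1^2)$. We must show that $M'=M$.

\begin{lemm}\label{l:proj}
If $M'\ne M$, there is a $G^0$-map $M'\to V$ which is non-zero on $S$.
\end{lemm}

\begin{proof}
By \eqref{e:strata}, $S\simeq V^{\oplus r}$ as a $G^0$-module, for some $r$. By Propositions \ref{p:ic}(i) and \ref{p:key}, the inclusion $S\subset M$ is the adjunction map $S\to\Ind_{P_g\cap G^0}^{G^0}S_{N_g}$, with unnormalized induction. So it is the sum of $r$ copies of $V\subset\pi_0\times\pi_1$.

Since $M/S\simeq\St_2^{\oplus r}$ is semisimple, some non-zero $G^0$-map $M/S\to\St_2$ kills $M'/S$. By \eqref{e:cliff}, the $G^0$-endomorphisms of $\St_2$ are spanned by those induced by isomorphisms $\pi\simeq\pi\otimes\chi$, and these lift to $\pi_0\times\pi_1$. So our map lifts to a $G^0$-map $\lambda:M\to\pi_0\times\pi_1$, and $\lambda(M')\subset V$. If $\lambda(S)=0$, the $G$-translates of $\lambda(M)$ would span a copy of $\St_2$ inside $\pi_0\times\pi_1$. But this extension does not split.
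\end{proof}

\begin{lemm}\label{l:cup}
There is a $G^0$-map $\mu:C^\infty(\PP)\otimes S\to M'$ with $\mu(1\otimes v)=v$ for all $v\in S$.
\end{lemm}

\begin{proof}
Let $R_m$ be the strict henselization of $\cX_m$ at $y$. It is regular, hence factorial. By (G3), the prime divisors of $\varpi$ in $R_m$ are the translates of $Y_{1,m}$ through $y$. They are indexed by the lines $z\in\PP^{n-1}(\cO/\varpi^m)$. The map $f\mapsto(z\mapsto\mathrm{ord}_z(f)/\mathrm{ord}_z(\varpi))$ therefore gives
\[
\varinjlim_m\bigl(R_m[1/p]^\times/R_m^\times\bigr)\otimes\Ql\simeq C^\infty(\PP).
\]
This is compatible with the transition maps and with $G^0$, because these are finite maps fixing $\varpi$. As $R_m^\times$ is $\ell$-divisible, Kummer theory gives a $G^0$-map
\[
\kappa:\ C^\infty(\PP)\longrightarrow\varinjlim_mH^1(R_m[1/p],\Ql),
\]
and $\kappa(1)$ is the Kummer class of $\varpi$.

Let $I'$ be the kernel of $\sigma|_{I_K}$, let $K'/K^{\mathrm{nr}}$ be its fixed field, and put $\cK=R\Gamma(I',\Psi_\pi)$. Then $H^i(\cK)_y$ is the part of $\varinjlim H^{n-1+i}(R_m[1/p]\otimes_{K^{\mathrm{nr}}}K',\Ql)$ on which $I_K/I'$ acts by constituents of $\sigma$. The classes $\kappa(f)$ act on $H^*(\cK)_y$ by cup product.

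The group $I'$ acts on $\Psi_\pi$ through $\exp(t_\ell\bN)$, so there is a distinguished triangle
\[
\cK\longrightarrow\Psi_\pi\xrightarrow{\ \bN\ }\Psi_\pi\xrightarrow{\ \partial\ }\cK[1].
\]
The lowest cohomology group of the stalk of $\Psi_\pi$ is $S$, and $I'$ acts trivially on it. So $H^{-1}(\cK)_y=S$. The class $\kappa(1)$ spans $H^1(I',\Ql)$. By multiplicativity of the Hochschild--Serre spectral sequence, cup product with $\kappa(1)$ is therefore a non-zero multiple of $\partial:S\to H^0(\cK)_y$.

Perverse truncation gives a map $\cK[1]\to\Coker\bN$, whose composite with $\partial$ is the projection $\Psi_\pi\to\Coker\bN$. It is $G^0$-equivariant, because finite direct images are $t$-exact.

Near $y$, the graded pieces of $\Psi_\pi$ are $A_{2,0}$, $\cP_1$ and $A_{2,1}$, in increasing order, and the image of $\bN$ lies in $A_{2,0}$. Hence
\[
H^{-1}(\Coker\bN)_y=\ker\bigl(M\to C_0^2/\bN(C_1^2)\bigr)=M'.
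\]
We thus have a $G^0$-map $\psi:H^0(\cK)_y\to M'$ such that $\psi\partial$ is the inclusion of $S$. After rescaling, $\mu(f\otimes v)=\psi(\kappa(f)\cup v)$ is the required map.
\end{proof}

If $M'\ne M$, Lemmas \ref{l:cup} and \ref{l:proj} give a non-zero $G^0$-map $C^\infty(\PP)\otimes S\to V$. As $S\simeq V^{\oplus r}$, this contradicts Lemma \ref{l:mira}. This proves $(\mathrm H_2)$ and completes the proof of Theorem \ref{t:global}.\qed

\part{Complement}

\section{The monodromy spectral sequence}

The proof also recovers Boyer's description of the stalks of the graded pieces.

\begin{coro}
The spectral sequence $\cH^{a+b}(\gr_{-a}\Psi_\pi)\Rightarrow\cH^{a+b}(\Psi_\pi)$ degenerates at $E_2$. It vanishes at heights not divisible by $g$. At a point of the tower $Y^\circ_{sg}$, its rows are the complexes $C_i^\bullet$ for $0\le i<s$. For $i<t\le s$, the $G_{sg}^0$-module $\varinjlim_mC_i^t$ is the sum of $cf_s$ copies of
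\[
\St_t\,\nu^{(t-s)/2}\times\Speh_{s-t}\,\nu^{t/2},
\]
and it is pure of weight $s(g-1)+2i$. Each row is exact except at its first term.
\end{coro}

\begin{proof}
Everything but the module structure was shown in \S\ref{s:mono}, where we also saw that $C_i^t$ is a Tate twist of the stalk of $\cP_t$. By Proposition \ref{p:ic}(i) and the proof of Lemma \ref{l:jstar}, that stalk is induced from $cf_s$ copies of the $\St_t$-part of $(\Pi_{s,t-1})_{N_{tg}}$. This part is the term $k=0$ of \eqref{e:jac}.
\end{proof}

\end{document}
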